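\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[Continuation of an $A$-hypergeometric ratio]{Analytic continuation of an $A$-hypergeometric ratio by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber attached an $A$-hypergeometric series $\Phi$ to a lattice polytope with one interior lattice point and showed that, for odd primes $p$, the ratio $\Phi(t)/\Phi(t^p)$ continues $p$-adically beyond the open unit polydisk. We give a one-page proof, valid for all primes, whose only arithmetic input is the congruence $P(t)^p\equiv P(t^p)\pmod p$ for polynomials with integer coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Fix points ${\bf a}_0,{\bf a}_1,\dots,{\bf a}_N$ of ${\mathbb Z}^n$ and write $\Delta$ for the convex hull of ${\bf a}_1,\dots,{\bf a}_N$. For $u\in({\mathbb Z}_{\geq 0})^N$ set
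\[ |u|=u_1+\cdots+u_N,\qquad w(u)=\sum_{i=1}^N u_i({\bf a}_i-{\bf a}_0)\in{\mathbb Z}^n. \]
We study the following series in the variables $t=(t_1,\dots,t_N)$:
\begin{equation}\label{Phi}
\Phi(t)=\sum_{w(u)={\bf 0}}(-1)^{|u|}\frac{|u|!}{u_1!\cdots u_N!}\,t^u.
\end{equation}
On putting $t_i=\lambda_i/\lambda_0$ one obtains the series of Adolphson and Sperber \cite[Eq.~(1.2)]{AS}. Its product with $\lambda_0^{-1}$ satisfies the $A$-hypergeometric system with $A=\{(1,{\bf a}_i)\}_{i=0}^N$ and parameter $-(1,{\bf a}_0)$. Their substitution $\lambda\mapsto\lambda^p$ becomes $t\mapsto t^p=(t_1^p,\dots,t_N^p)$.

Let $p$ be a prime and $\Omega$ a completed algebraic closure of ${\mathbb Q}_p$. For $s\geq 0$ denote by $\Phi_s$ the sum of the terms of \eqref{Phi} with $|u|<p^s$, and consider the sets
\begin{align*}
{\mathcal D}&=\{t\in\Omega^N\mid |t_i|_p<1\text{ for all }i\},\\
{\mathcal D}_+&=\{t\in\Omega^N\mid |t_i|_p\leq 1\text{ for all }i\text{ and }|\Phi_1(t)|_p=1\}.
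\end{align*}
Since $\Phi$ and the $\Phi_s$ have integer coefficients and constant term $1$, they are units of ${\mathbb Z}[[t]]$. Hence ${\mathcal D}\subseteq{\mathcal D}_+$, and $\Phi(t)/\Phi(t^p)$ lies in ${\mathbb Z}[[t]]$ and converges on ${\mathcal D}$. As in \cite{AS}, a function on ${\mathcal D}_+$ is called analytic if it is a uniform limit of rational functions defined on ${\mathcal D}_+$. The purpose of this note is to give a short proof of the next statement.

\begin{theorem}\label{main}
Assume that the interior of $\Delta$ contains ${\bf a}_0$ and no other lattice point. For each prime $p$, the function $\Phi(t)/\Phi(t^p)$ on ${\mathcal D}$ is the restriction of an analytic function on ${\mathcal D}_+$.
\end{theorem}

{\bf Remark:} For $p\neq 2$ this is \cite[Theorem~1.4]{AS}. We take the interior relative to the affine span of $\Delta$, so $\Delta$ need not have dimension $n$.

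{\bf Example:} Take $n=1$, $N=2$, and $({\bf a}_0,{\bf a}_1,{\bf a}_2)=(0,1,-1)$. With $z=t_1t_2$ one finds $\Phi=\sum_k\binom{2k}{k}z^k=(1-4z)^{-1/2}$. For $p=2$ we have $\Phi_1=1$, so $\big((1-4z^2)/(1-4z)\big)^{1/2}$ continues to the whole closed unit polydisk, although $\Phi$ diverges when $|z|_2=1$.

We know of three earlier routes to Theorem~\ref{main}. The proof in \cite{AS}, modeled on Dwork \cite{D2}, constructs a contraction mapping from estimates for Dwork's splitting function and identifies its fixed point with the help of the $p$-adic gamma function.

The second route passes through congruences modulo $p^s$ of the kind introduced by Dwork \cite{D1}. For constant terms of powers of a Laurent polynomial these were studied by Samol and van Straten \cite{SvS} and by Mellit and Vlasenko \cite{MV}, who obtained the one-parameter specializations of the theorem over ${\mathbb Z}_p$. Vlasenko \cite[Theorem~1]{V} proved such congruences over rings with a Frobenius lift (see also Varchenko and Zudilin \cite{VZ}). Theorem~\ref{main}, including the case $p=2$, can be deduced from her result by letting $s\to\infty$, so we claim no novelty for the statement. Her argument defines auxiliary ``ghost'' polynomials by a recursion. It then uses three inductions: one for their divisibility by powers of $p$, one for their Newton polytopes, and one to compare successive ratios.

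The third route, for odd $p$, is due to Beukers and Vlasenko \cite{BV1}, \cite[Section~5]{BV2}. They construct a Cartier operator on a $p$-adically completed module of rational functions, prove that the quotient by formal derivatives is free, and identify the ratio with the matrix of the operator on that quotient. Like \cite{V}, these papers also treat polytopes with several interior points, which we do not.

The proof given here occupies Section~2. It uses no ghost polynomials, Cartier operator, or splitting function. We exhibit a module $W$ of power series over ${\mathbb Z}[t,1/\Phi_1]$ that contains $\Phi(t)$, and we check that $\Phi(t^p)$ generates $W/pW$. It then generates $W/p^sW$ for every $s$, and this yields the theorem. Thus all the calculations take place modulo $p$.

Two ideas are borrowed. The way the interior point is used in Lemma~\ref{factor} is that of \cite[Section~4]{MV}. Raising a denominator to a $p$-th power, and iterating a statement modulo $p$ about a module, both occur in \cite[Sections~3 and~4]{BV1}. What appears to be new is the choice of $W$. It is built from fractions whose denominators mix all the Frobenius twists of one polynomial. As a result, the error term that is expanded in an infinite series in \cite{BV1} is here just $p$ times another fraction of the same kind.

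Section~3 is a complement and is not needed for Theorem~\ref{main}. It shows that an explicit form of the argument also gives the Dwork congruences for the $\Phi_s$. The hypothesis of Theorem~\ref{main} is in force from now on.

\section{Reduction modulo $p$}

We work in ${\mathbb Z}[[t]]$, and ``degree'' means total degree. The letter $q$ always denotes one of $1,p,p^2,\dots$, so that
\begin{equation}\label{frob}
P(t)^q\equiv P(t^q)\pmod p\qquad\text{for all }P\in{\mathbb Z}[t].
\end{equation}
For $G\in{\mathbb Z}[[t]]$, let $[G]$ be the series obtained from $G$ by deleting the monomials $t^u$ with $w(u)\neq{\bf 0}$. The map $G\mapsto[G]$ is additive and commutes with the substitution $t\mapsto t^q$. Put
\[ f(t)=1+t_1+\cdots+t_N. \]
We have $1/f=\sum_{k\geq 0}(-1)^k(t_1+\cdots+t_N)^k$, and $\binom{p-1}{k}\equiv(-1)^k\pmod p$ for $0\leq k<p$. Therefore
\begin{equation}\label{basic}
[1/f]=\Phi\qquad\text{and}\qquad [f^{p-1}]\equiv\Phi_1\pmod p.
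\end{equation}
The hypothesis on $\Delta$ enters only through the following lemma.

\begin{lemma}\label{factor}
If $P\in{\mathbb Z}[t]$ and $\deg P<q$, then $[P/f(t^q)]=[P]\,\Phi(t^q)$.
\end{lemma}

\begin{proof}
Multiplying $P$ by the series $1/f(t^q)$ produces monomials $t^ut^{qv}$ with $|u|<q$. It suffices to show that $w(u)+qw(v)={\bf 0}$ forces $w(u)=w(v)={\bf 0}$. If $w(u)+qw(v)={\bf 0}$, then
\[ {\bf a}_0-w(v)=\bigg(1-\frac{|u|}{q}\bigg){\bf a}_0+\sum_{i=1}^N\frac{u_i}{q}\,{\bf a}_i. \]
The left side is a lattice point. The right side is a convex combination of points of $\Delta$ with positive weight on the interior point ${\bf a}_0$, so it is interior to $\Delta$. Both sides therefore equal ${\bf a}_0$, which gives $w(v)={\bf 0}$ and then $w(u)={\bf 0}$.
\end{proof}

By a \emph{proper fraction} we mean a quotient $P/D$, where $D$ is a finite product of polynomials from the list $f(t),f(t^p),f(t^{p^2}),\dots$, repetitions being allowed, and $P\in{\mathbb Z}[t]$ satisfies $\deg P<\deg D$. Both $D$ and $\Phi_1$ are units of ${\mathbb Z}[[t]]$. Let
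\[ R={\mathbb Z}[t,1/\Phi_1]\subseteq{\mathbb Z}[[t]], \]
and let $W$ be the $R$-submodule of ${\mathbb Z}[[t]]$ generated by the series $[P/D]$ for all proper fractions $P/D$. It contains $\Phi(t^q)=[1/f(t^q)]$ for every $q$.

\begin{proposition}\label{cyclic}
We have $W=R\,\Phi(t^p)+pW$.
\end{proposition}

\begin{proof}
Let $P/D$ be a proper fraction, let $d=\deg D$, and take any $q\geq d$. By \eqref{frob}, both $f(t^q)$ and $Df^{q-d}$ are congruent to $f^q$ modulo $p$. Thus $f(t^q)=Df^{q-d}+pE$ for some $E\in{\mathbb Z}[t]$ with $\deg E\leq q$, and
\begin{equation}\label{split}
\frac{P}{D}=\frac{Pf^{q-d}}{f(t^q)}+p\,\frac{PE}{D\,f(t^q)}.
\end{equation}
Both fractions on the right are proper, so Lemma~\ref{factor} gives
\begin{equation}\label{reduce}
[P/D]\equiv[Pf^{q-d}]\,\Phi(t^q)\pmod{pW}.
\end{equation}
Hence the series $\Phi(t),\Phi(t^p),\Phi(t^{p^2}),\dots$ generate $W/pW$.

Now apply \eqref{reduce} to the fraction $1/f(t^q)$, with $pq$ in the role of $q$. By \eqref{frob} and \eqref{basic}, the polynomial factor on the right is
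\[ [f^{(p-1)q}]\equiv[f(t^q)^{p-1}]\equiv\Phi_1(t^q)\equiv\Phi_1(t)^q\pmod{p{\mathbb Z}[t]}, \]
and so
\[ \Phi(t^q)\equiv\Phi_1(t)^q\,\Phi(t^{pq})\pmod{pW}. \]
As $\Phi_1$ is a unit of $R$, our generators of $W/pW$ are unit multiples of one another. Any one of them, in particular $\Phi(t^p)$, therefore generates $W/pW$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Substituting the equality of Proposition~\ref{cyclic} into itself repeatedly gives $W=R\,\Phi(t^p)+p^sW$ for all $s\geq 1$. Since $\Phi(t)\in W\subseteq{\mathbb Z}[[t]]$, there are rational functions $r_s\in R$ with
\begin{equation}\label{approx}
\Phi(t)/\Phi(t^p)\equiv r_s\pmod{p^s{\mathbb Z}[[t]]}.
\end{equation}
For $k$ large, $\Phi_1^k\cdot(r_{s+1}-r_s)$ is a polynomial, and by \eqref{approx} its coefficients are divisible by $p^s$. It follows that $|r_{s+1}(t)-r_s(t)|_p\leq|p|_p^s$ for all $t\in{\mathcal D}_+$, so the $r_s$ converge uniformly on ${\mathcal D}_+$. On ${\mathcal D}$ every element of ${\mathbb Z}[[t]]$ converges and is bounded by $1$, so \eqref{approx} shows that the limit there is $\Phi(t)/\Phi(t^p)$.
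\end{proof}

\section{Dwork congruences}

The proof above does not name the approximations $r_s$. To find explicit ones we iterate a variant of \eqref{split}, with multipliers chosen to cancel the earlier denominators. Write $f_j=f(t^{p^j})$, and for $j\geq 1$ put
\[ P_j=(f_0f_1\cdots f_{j-1})^{p-1},\qquad e_j=\frac{f_j-fP_j}{f_j},\qquad Q_j=P_j\,e_1\cdots e_{j-1}. \]
We have $\deg P_j=p^j-1$. The numerator of $e_j$ has degree at most $\deg f_j$, and it is divisible by $p$ by \eqref{frob}. Since $f_1\cdots f_{j-1}$ divides $P_j$, we see that $Q_j\in p^{j-1}{\mathbb Z}[t]$ and $\deg Q_j<p^j$. Using the identity $1/f=P_j/f_j+e_j/f$ for $j=1,\dots,s$ in turn gives
\[ \frac1f=\frac{Q_1}{f_1}+\cdots+\frac{Q_s}{f_s}+\frac{e_1\cdots e_s}{f}. \]
The last term lies in $p^s{\mathbb Z}[[t]]$, so by Lemma~\ref{factor}
\begin{equation}\label{rec}
\Phi(t)\equiv\sum_{j=1}^s[Q_j]\,\Phi(t^{p^j})\pmod{p^s}.
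\end{equation}
When $|u|<p^j$ and $j\leq s$, the inequality $|u+p^jv|<p^s$ is equivalent to $|v|<p^{s-j}$. Keeping the terms of degree less than $p^s$ in \eqref{rec} therefore gives
\begin{equation}\label{rectrunc}
\Phi_s(t)\equiv\sum_{j=1}^s[Q_j]\,\Phi_{s-j}(t^{p^j})\pmod{p^s}.
\end{equation}

\begin{proposition}\label{dwork}
For all $s\geq 1$,
\[ \Phi(t)/\Phi(t^p)\equiv\Phi_s(t)/\Phi_{s-1}(t^p)\pmod{p^s{\mathbb Z}[[t]]}. \]
\end{proposition}

\begin{proof}
With $y_s=\Phi_s/\Phi$, the assertion is equivalent to $y_s(t)\equiv y_{s-1}(t^p)\pmod{p^s}$. We use induction on $s$. For $1\leq j\leq s$ we have
\[ y_{s-j}(t^{p^j})\equiv y_{s-1}(t^p)\pmod{p^{s-j+1}}. \]
This is trivial for $j=1$, and for $j>1$ it follows by chaining the cases $s-1,\dots,s-j+1$ of the assertion. Multiply this congruence by $[Q_j]\,\Phi(t^{p^j})$, which is divisible by $p^{j-1}$, and sum over $j$. By \eqref{rectrunc} and \eqref{rec}, the result is $\Phi_s(t)\equiv y_{s-1}(t^p)\,\Phi(t)\pmod{p^s}$, as required.
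\end{proof}

{\bf Remark:} Proposition~\ref{dwork} is due to Mellit and Vlasenko \cite[Theorem~1]{MV} in the one-parameter case; for several variables and odd $p$ see \cite[Theorem~5.3]{BV2}. The products $Q_j$ are closed-form substitutes for the recursively defined polynomials $\delta_j$ of \cite[Section~2]{V}, and the final induction is adapted from \cite[Section~3]{V}.

\begin{thebibliography}{9}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{$A$-hypergeometric series associated to a lattice polytope with a unique interior lattice point}, arXiv:1308.4439.

\bibitem{BV1} F. Beukers and M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. IMRN (2021), 8807--8844; arXiv:1903.11155.

\bibitem{BV2} F. Beukers and M. Vlasenko, \emph{Dwork crystals II}, Int. Math. Res. Not. IMRN (2021), 4427--4444; arXiv:1907.10390.

\bibitem{D1} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 37} (1969), 27--115.

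\bibitem{D2} B. Dwork, \emph{Bessel functions as $p$-adic functions of the argument}, Duke Math. J. {\bf 41} (1974), 711--738.

\bibitem{MV} A. Mellit and M. Vlasenko, \emph{Dwork's congruences for the constant terms of powers of a Laurent polynomial}, Int. J. Number Theory {\bf 12} (2016), 313--321; arXiv:1306.5811.

\bibitem{SvS} K. Samol and D. van Straten, \emph{Dwork congruences and reflexive polytopes}, Ann. Math. Qu\'ebec {\bf 39} (2015), 185--203; arXiv:0911.0797.

\bibitem{VZ} A. Varchenko and W. Zudilin, \emph{Congruences for Hasse--Witt matrices and solutions of $p$-adic KZ equations}, arXiv:2108.12679.

\bibitem{V} M. Vlasenko, \emph{Higher Hasse--Witt matrices}, Indag. Math. {\bf 29} (2018), 1411--1424; arXiv:1605.06440.

\end{thebibliography}

\end{document}
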